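\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ha}{{\rm Harm}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The order of growth of spherical designs of harmonic index $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A finite subset of $S^{n-1}$ is a spherical design of harmonic index $t$ if every homogeneous harmonic polynomial of degree $t$ sums to zero on it. For fixed $n$ and even $t$, Bannai, Okuda and Tagami constructed such designs with $O(t^{n-2})$ points, and proved a lower bound which stays bounded as $t$ grows. We construct designs with $O(t^{\lceil n/2\rceil-1})$ points, and we prove a lower bound of order $t^{\lfloor n/2\rfloor-1}$. Hence the minimum cardinality has order exactly $t^{(n-2)/2}$ for every even $n$. We also determine infinitely many exact values, and show that no tight design exists for $n\ge3$ and even $t\ge4$.
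\end{abstract}
\maketitle

\section{Introduction}
Let $S^{n-1}$ be the unit sphere in $\R^n$, with its invariant probability measure $\sigma$. Following Delsarte--Goethals--Seidel \cite{DGS}, a finite nonempty set $X\subset S^{n-1}$ is a \textit{spherical $t$-design} if averaging over $X$ and integrating against $\sigma$ agree on all polynomials of degree at most $t$. Write $\ha_j(\R^n)$ for the space of homogeneous polynomials of degree $j$ annihilated by the Laplacian $\triangle$. Then $X$ is a spherical $t$-design exactly when the elements of $\ha_j(\R^n)$, $1\le j\le t$, sum to zero on $X$. Bannai--Okuda--Tagami \cite{BOT} proposed to keep only one of these conditions.

\begin{defi}
A finite nonempty set $X\subset S^{n-1}$ is a \textit{harmonic index $t$-design} if $\sum_{x\in X}f(x)=0$ for all $f\in\ha_t(\R^n)$. It is a \textit{weighted} harmonic index $t$-design if there are weights $w(x)>0$ such that $\sum_{x\in X}w(x)f(x)=0$ for all such $f$.
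\end{defi}

Let $A(n,t)$ be the least size of a harmonic index $t$-design on $S^{n-1}$. It equals $2$ if $t$ is odd or $n=2$. So \textit{throughout the paper, $t=2e$ is even and $n\ge3$}. We denote by $Q_{n,t}$ the Gegenbauer polynomial for which $Q_{n,t}(\la x,y\ra)$ is the reproducing kernel of $\ha_t(\R^n)$ in $L^2(\sigma)$. On $[-1,1]$ it satisfies $|Q_{n,t}|\le Q_{n,t}(1)=\dim\ha_t(\R^n)$.

The first main theorem of \cite{BOT} says that a spherical $t$-design on $S^{n-2}$, placed at a suitable latitude of $S^{n-1}$, is a harmonic index $t$-design. The second is a Fisher type inequality. Together with the designs of Bondarenko--Radchenko--Viazovska \cite{BRV,BRV2}, they give, for fixed $n$,
\begin{equation}\label{old}
b_{n,t}:=1-\frac{Q_{n,t}(1)}{\min_{[-1,1]}Q_{n,t}}\ \le\ A(n,t)\ \le\ O(t^{n-2}).
\end{equation}
The left side has a finite limit as $t\to\infty$ (\cite[Proposition 4.1]{BOT}).

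Lower bounds which grow with $t$ were found recently in terms of the separation of $X$. Let $a_X$ be the largest value of $|\la x,y\ra|$ smaller than $1$, for $x,y\in X$. Misawa--Nishimura \cite{MN} bound $|X|$ below by a multiple of $(1-a_X^2)^{(n-2)/4}t^{(2n-5)/4}$. The criterion of Hirao--Nozaki--Tasaka--Wakatsuki \cite{HNTW} gives a bound which, for a fixed value of $a_X$, behaves like $((1-a_X^2)t)^{(n-2)/2}$. Both estimates degenerate when two points of $X$ are close, so they do not bound $A(n,t)$. To our knowledge, the orders of growth in \eqref{old} have remained the best known.

Our main theorem I halves the exponent of the upper bound, up to rounding.

\begin{theo}\label{upper}
For each $n\ge3$ there is a constant $C_n$ such that, for all even $t$,
\[A(n,t)\le C_n\,t^{\lceil n/2\rceil-1}.\]
\end{theo}

The designs consist of two parts. One lies on a great subsphere of about half the dimension. The other lies on a bounded number of copies of the orthogonal subsphere, each displaced by a distance $O(1/t)$.

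Our main theorem II is a lower bound which needs no assumption on the position of the points.

\begin{theo}\label{lower}
For each $n\ge4$ there is a constant $c_n>0$ such that, for all even $t$, every weighted harmonic index $t$-design $X$ on $S^{n-1}$ satisfies
\[|X|\ge c_n\,t^{\lfloor n/2\rfloor-1}.\]
\end{theo}

\begin{cor}
If $n\ge4$ is even, then $c_nt^{(n-2)/2}\le A(n,t)\le C_nt^{(n-2)/2}$ for all even $t$.
\end{cor}

For odd $n$ we do not determine the order. A factor $t$ separates our bounds when $n\ge5$, and for $n=3$ we only obtain $\sqrt{2t}<A(3,t)\le t+1$, where the upper bound is that of \cite{BOT}.

For some parameters we can be exact. We will show that $A(4,t)=t+2$ whenever $t\equiv2\pmod4$, and that $A(3,14)=6$, $A(7,4)=27$ and $A(23,4)=275$. In particular two examples in \cite{BOT}, the half of the $600$-cell for $t=58$ and the half of the icosahedron for $t=14$, have minimum size.

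A harmonic index $t$-design of size $b_{n,t}$ is called \textit{tight}. Tight designs were excluded for $t=4$ by Okuda--Yu \cite{OY}. Zhu--Bannai--Bannai--Kim--Yu \cite{ZBBKY} excluded them for $t=6,8$, and for each larger $t$ when $n$ is large enough. We will exclude them for all $n\ge3$ and all even $t\ge4$.

The paper is arranged as follows. Section \ref{proofs} proves the two main theorems. Section \ref{exact} treats the cases $n=3$, $n=4$ and $t=4$. Section \ref{tight} deals with tight designs.

\section{Proofs of Main Theorems I and II}\label{proofs}
In this section $m=\lfloor n/2\rfloor$. A \textit{form} is a homogeneous polynomial.

For the construction we use a theorem of Dai--Feng \cite[Theorem 1.1]{DF}, which extends \cite{BRV,BRV2}. Let $W\,d\sigma$ be a doubling probability measure on $S^{\ell-1}$, $\ell\ge2$, and let $\kappa$ be the least measure of a cap of radius $1/t$. The theorem gives, for every integer $N\ge K/\kappa$, a set $V$ of $N$ distinct points such that
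\begin{equation}\label{cub}
\frac1N\sum_{\xi\in V}f(\xi)=\int_{S^{\ell-1}}fW\,d\sigma\qquad(\deg f\le t).
\end{equation}
Here $K$ depends only on $\ell$ and on the doubling constant. We need the following special case.

\begin{lem}[Dai--Feng]\label{df}
For $\ell\ge2$ there is $K_\ell\ge1$ with the following property. If $1/2\le W\le3/2$ and $\int W\,d\sigma=1$, then for every integer $N\ge K_\ell t^{\ell-1}$ some set $V\subset S^{\ell-1}$ of size $N$ satisfies \eqref{cub}.
\end{lem}

\begin{proof}[Proof of Theorem \ref{upper}]
By \eqref{old} we may assume that $n\ge4$ and that $t$ is large in terms of $n$. Put $\ell=n-m=\lceil n/2\rceil$, $\alpha=m/2$ and $\beta=\ell/2$, so that $1\le\alpha\le\beta$. Write the points of $\R^n$ as $(y,z)\in\R^m\times\R^\ell$. We look for a design of the shape
\[X=\{(\sqrt{1-s^2}\,y,\,s\eta)\mid y\in U,\ \eta\in H\}\ \cup\ \{(0,\xi)\mid\xi\in V\},\]
where $0<s<1$, $U$ is a spherical $t$-design on $S^{m-1}$, and $H,V\subset S^{\ell-1}$. Its size is $|U||H|+|V|$.

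\textit{Step 1: the design equations.} Since $U$ is a $t$-design, the sum of $f\in\ha_t(\R^n)$ over $X$ does not change if we average $f$ over $O(m)$. So it is enough to test $O(m)$-invariant $f$. For $S\in\ha_{2j}(\R^\ell)$ we have
\[\triangle(|z|^{2i}S)=4i(i+2j+\beta-1)|z|^{2i-2}S,\qquad \triangle|y|^{2i}=4i(i+\alpha-1)|y|^{2i-2}.\]
Hence the invariant elements of $\ha_t(\R^n)$ are spanned by
\begin{equation}\label{basis}
f_{j,S}=S(z)\sum_{i=0}^{e-j}c_{j,i}|z|^{2i}|y|^{2(e-j-i)}\qquad(0\le j\le e,\ S\in\ha_{2j}(\R^\ell)),
\end{equation}
where
\[c_{j,0}=1,\qquad c_{j,i+1}=-\frac{(e-j-i)(e-j-i+\alpha-1)}{(i+1)(i+2j+\beta)}\,c_{j,i}.\]
With $(x)_i=x(x+1)\cdots(x+i-1)$, the last coefficient is
\[c_{j,e-j}=\frac{(-1)^{e-j}}{\gamma_j},\qquad\gamma_j=\frac{(2j+\beta)_{e-j}}{(\alpha)_{e-j}}.\]
Put
\[R_j(s)=\sum_{i=0}^{e-j}c_{j,i}s^{2i}(1-s^2)^{e-j-i},\qquad\lambda_j=(-1)^{e-j}\gamma_js^{2j}R_j(s).\]
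For unit vectors $y,\eta$ we get $f_{j,S}(\sqrt{1-s^2}\,y,s\eta)=\lambda_jf_{j,S}(0,\eta)$. Therefore $X$ is a harmonic index $t$-design provided that
\begin{equation}\label{eqs}
|U|\lambda_j\sum_{\eta\in H}S(\eta)+\sum_{\xi\in V}S(\xi)=0\qquad(0\le j\le e,\ S\in\ha_{2j}(\R^\ell)).
\end{equation}

\textit{Step 2: estimates.} For $t\ge n$ the recurrence gives $|c_{j,i}|\le t^{2i}/(i!)^2$. Also
\[\frac{\gamma_{j+1}}{\gamma_j}=\frac{(e+j+\beta)(e-j+\alpha-1)}{(2j+\beta)(2j+\beta+1)}\le\frac{t^2}{(2j+1)(2j+2)},\]
so $\gamma_j\le\gamma_0t^{2j}/(2j)!$. It follows that
\begin{equation}\label{lam}
|\lambda_j|\le\gamma_0\exp(2\theta)\frac{\theta^{2j}}{(2j)!}\qquad\text{if }0\le s\le\theta/t<1.
\end{equation}
For fixed $\theta>0$, dominated convergence gives the Mehler--Heine type limit
\[\lim_{t\to\infty}R_0(\theta/t)=\sum_{i\ge0}\frac{(-\theta^2/4)^i}{i!\,(\beta)_i}=\Gamma(\beta)(\theta/2)^{1-\beta}J_{\beta-1}(\theta).\]
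The Bessel function $J_{\beta-1}$ takes negative values. So we can fix $\theta>0$ and $0<\varepsilon<1/2$, depending only on $n$, such that this limit is less than $-2\varepsilon$. Since $R_0(0)=1$, for large $t$ the function $R_0$ takes every value in $[-2\varepsilon,2\varepsilon]$ on the interval $(0,\theta/t]$.

We also note that $1\le\gamma_0\le t^{\ell-m}$. Indeed $\gamma_0=1$ if $\ell=m$, and $\gamma_0\le(\alpha+1)_e/(\alpha)_e\le1+e$ if $\ell=m+1$.

\textit{Step 3: choice of $H$, $U$, $s$ and $V$.} As $Q_{\ell,2j}(1)$ grows at most polynomially in $j$, there is $j_0$ with
\begin{equation}\label{tail}
\frac{\exp(2\theta)}{\varepsilon}\sum_{j>j_0}\frac{\theta^{2j}}{(2j)!}Q_{\ell,2j}(1)\le\frac12.
\end{equation}
Let $H$ be a spherical $2j_0$-design on $S^{\ell-1}$. It does not depend on $t$. By Lemma \ref{df} with $W=1$, choose $U$ of size
\[|U|=\left\lceil\max\left\{K_mt^{m-1},\ \frac{K_\ell t^{\ell-1}}{\varepsilon\gamma_0}\right\}\right\rceil,\]
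and put $N=\lceil\varepsilon\gamma_0|U||H|\rceil$. Then $N\ge K_\ell t^{\ell-1}$, and $N/(\gamma_0|U||H|)$ lies in $[\varepsilon,2\varepsilon]$. By Step 2 there is $s\in(0,\theta/t]$ for which
\[\lambda_0=-\frac{N}{|U||H|}.\]
In particular $|\lambda_0|\ge\varepsilon\gamma_0$. Define
\[W(\xi)=\sum_{j=0}^e\frac{\lambda_j}{\lambda_0}\,\frac1{|H|}\sum_{\eta\in H}Q_{\ell,2j}(\la\eta,\xi\ra).\]
The term $j=0$ equals $1$, and the terms $1\le j\le j_0$ vanish. By \eqref{lam} and \eqref{tail} we have $|W-1|\le1/2$, and clearly $\int W\,d\sigma=1$. Let $V$ be a set of size $N$ given by Lemma \ref{df}. For $S\in\ha_{2j}(\R^\ell)$ with $j\le e$,
\[\sum_{\xi\in V}S(\xi)=N\int SW\,d\sigma=\frac{N\lambda_j}{\lambda_0|H|}\sum_{\eta\in H}S(\eta)=-|U|\lambda_j\sum_{\eta\in H}S(\eta).\]
This is \eqref{eqs}. Finally $1\le\gamma_0\le t^{\ell-m}$ shows that $|U|$ and $\gamma_0|U|$ are both $O(t^{\ell-1})$. Hence $|X|=|U||H|+N=O(t^{\ell-1})$.
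\end{proof}

We turn to Theorem \ref{lower}, so now $m\ge2$. The plan is to show that a small set $X$ carries a harmonic form of degree $t$ which is nonnegative on $X$ and positive at some point of $X$. We begin with two lemmas on equations of finite sets.

Let $K$ be a field, $\zeta\in K^m$, and $\mathcal O_\zeta$ the local ring of $K[z_1,\ldots,z_m]$ at $\zeta$. Suppose that $p_1,\ldots,p_r$ vanish at $\zeta$ and have linearly independent gradients there, and put $k=m-r$. Choose an $r\times r$ minor of their Jacobian matrix which is nonzero at $\zeta$. Let $s_1,\ldots,s_k$ be the differences $z_i-\zeta_i$ for the remaining columns $i$. Then the completion of $\mathcal O_\zeta$ is $K[[p_1,\ldots,p_r,s_1,\ldots,s_k]]$. For a polynomial $f$, let $\ord_\zeta f$ be the order of the series in $s$ obtained from $f$ by putting $p_1=\cdots=p_r=0$. By Krull's intersection theorem, $\ord_\zeta f=\infty$ if and only if $f\in(p_1,\ldots,p_r)\mathcal O_\zeta$.

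\begin{lem}\label{frob}
Let $K$ have characteristic $0$, let $Z\subset K^m$ be finite and nonempty, and let $1\le r<m$ and $k=m-r$. Let $p_1,\ldots,p_r,g$ be forms of degree at most $D$ which vanish on $Z$. Assume that the gradients of $p_1,\ldots,p_r$ are independent at every point of $Z$, and that $\mu=\min_{\zeta\in Z}\ord_\zeta g$ is finite. Then there is a form $h$ of degree at most $(m+(k-1)r)D$ with $\min_{\zeta\in Z}\ord_\zeta h=1$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{bdd}
\text{some form $h$ of degree at most $mD$ satisfies }1\le\min_{\zeta\in Z}\ord_\zeta h\le k.
\end{equation}
Consider for a moment the same data over a finite field of characteristic $P>\mu$. Put $\nu=\lceil kP/\mu\rceil$, so that $\nu\le kP\le\nu\mu<(k+1)P$. We can write
\[F:=(p_1\cdots p_r)^{P-1}g^\nu=\sum_{I\in\{0,\ldots,P-1\}^m}h_I^P\,z^I.\]
Since $F$ is a form of degree at most $mPD$, the $h_I$ are forms of degree at most $mD$. At $\zeta\in Z$ let $g_0(s)$ be the series of $g$ modulo $p_1,\ldots,p_r$. Then
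\begin{equation}\label{cong}
F\equiv(p_1\cdots p_r)^{P-1}g_0(s)^\nu\pmod{p_1^P,\ldots,p_r^P}.
\end{equation}
Each monomial of $g_0^\nu$ has degree at least $kP$, so it is divisible by some $s_j^P$. Thus $F$ lies in the ideal generated by the $P$-th powers of the elements of the maximal ideal, which is $((z_1-\zeta_1)^P,\ldots,(z_m-\zeta_m)^P)$. Modulo this ideal we have $F\equiv\sum h_I(\zeta)^Pz^I$, and the $z^I$ are linearly independent. So every $h_I$ vanishes on $Z$.

Now take $\zeta$ with $\ord_\zeta g=\mu$. If $\ord_\zeta h_I\ge k+1$ for all $I$, then $F\in(p_1^P,\ldots,p_r^P)+(s)^{(k+1)P}$. This contradicts \eqref{cong}, because $\nu\mu<(k+1)P$. Hence \eqref{bdd} holds over the finite field.

We pass to characteristic $0$. On forms of degree $\delta\le mD$, let $M_\delta$ be the matrix of evaluation on $Z$, and let $M'_\delta$ be the matrix of the expansion map to $\bigoplus_{\zeta\in Z}K[[s]]/(s)^{k+1}$. Statement \eqref{bdd} says that $\operatorname{rank}M'_\delta>\operatorname{rank}M_\delta$ for some $\delta$. Choose a finitely generated subring of $K$ which contains the coordinates of the points, the coefficients of the given forms, and the inverses of the chosen Jacobian minors at the points. By the formal implicit function theorem it contains the entries of these matrices and the coefficients of the series $g_0$. Enlarge it by inverting $\mu!$, a nonzero coefficient of degree $\mu$ in one of the series $g_0$, and a nonzero minor of largest size in each $M_\delta$.

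The quotient by a maximal ideal is a finite field of characteristic greater than $\mu$. The hypotheses and the value of $\mu$ survive the reduction (points of $Z$ may merge, which is harmless). The rank of $M_\delta$ is preserved, and that of $M'_\delta$ cannot increase. So \eqref{bdd} holds over $K$.

It remains to lower the order to $1$. Suppose that $\min_Z\ord_\zeta h=j\ge2$. The $(r+1)\times(r+1)$ minors of the Jacobian matrix of $(p_1,\ldots,p_r,h)$ are the coefficients, in the coordinates $z$, of
\[dp_1\wedge\cdots\wedge dp_r\wedge dh=\sum_{i=1}^k\frac{\partial h}{\partial s_i}\,dp_1\wedge\cdots\wedge dp_r\wedge ds_i.\]
So at each $\zeta\in Z$ they generate the same ideal as the $\partial h/\partial s_i$. As the characteristic is $0$, one of the minors has minimum order $j-1$ on $Z$. It is a form of degree at most $\deg h+rD$. At most $k-1$ such steps complete the proof.
\end{proof}

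\begin{lem}\label{stable}
Let $K$ have characteristic $0$, and let $Z\subset K^m\setminus\{0\}$ be finite and nonempty. Let $d$ be the least degree of a nonzero form vanishing on $Z$. Then there are $r$ with $1\le r\le m-1$, forms $p_1,\ldots,p_r$ of degree at most $D=(12m^2)^{r-1}d$ vanishing on $Z$, and a point $\zeta\in Z$, such that
\begin{enumerate}[(i)]
\item the gradients of $p_1,\ldots,p_r$ are independent at $\zeta$,
\item every form of degree at most $12D$ vanishing on $Z$ lies in $(p_1,\ldots,p_r)\mathcal O_\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p_1\ne0$ be a form of degree $d$ vanishing on $Z$. By the minimality of $d$, its gradient is nonzero at some point of $Z$.

Suppose that we have forms $p_1,\ldots,p_r$ of degree at most $D$ vanishing on $Z$, and that the set $Z'\subset Z$ where their gradients are independent is nonempty. By Euler's identity the gradients at $\zeta\in Z'$ annihilate $\zeta\neq0$, so $r\le m-1$. If (ii) holds at a point of $Z'$, we stop.

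Otherwise Lemma \ref{frob} applies to $Z'$, with $12D$ in place of $D$. It gives a form $h$ vanishing on $Z'$ and a point $\zeta'\in Z'$ with $\ord_{\zeta'}h=1$. Let $p_{r+1}$ be the product of $h$ and an $r\times r$ Jacobian minor of $p_1,\ldots,p_r$ which is nonzero at $\zeta'$. This minor vanishes on $Z\setminus Z'$, so $p_{r+1}$ vanishes on $Z$. The gradients of $p_1,\ldots,p_{r+1}$ are independent at $\zeta'$, and
\[\deg p_{r+1}\le12(m+(m-r)r)D\le12m^2D.\]
Since $r$ cannot exceed $m-1$, the process stops.
\end{proof}

Next we describe the sets to which Lemma \ref{stable} will be applied. On $\R^{2m}$ and its complexification $\C^{2m}$ we use the coordinates
\[u_j=x_{2j-1}+\sqrt{-1}\,x_{2j},\qquad v_j=x_{2j-1}-\sqrt{-1}\,x_{2j}\qquad(1\le j\le m).\]
Then $q:=\sum x_i^2=\sum u_jv_j$ and $\triangle=4\sum\partial_{u_j}\partial_{v_j}$. For a skew-symmetric $m\times m$ matrix $a$, define
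\[\pi_a(u,v)=u+av.\]
For any polynomial $h$ on $\C^m$,
\begin{equation}\label{harm}
\triangle(h\circ\pi_a)=4\sum_{i,j}a_{ij}(\partial_i\partial_jh)\circ\pi_a=0.
\end{equation}

Let $X\subset S^{2m-1}$ be finite and nonempty. Regard the $a_{ij}$, $i<j$, as indeterminates, and put
\[K=\C(a),\qquad\zeta_x=\pi_a(x)\in K^m,\qquad Z=\{\zeta_x\mid x\in X\}.\]
Skew-symmetry gives
\begin{equation}\label{one}
\sum_j(\zeta_x)_j\,v_j(x)=q(x)=1,
\end{equation}
so $0\notin Z$. Let $d$, $r$, $D$, $p_1,\ldots,p_r$ and $\zeta=\zeta_{x_0}$, $x_0\in X$, be given by Lemma \ref{stable}. Clearing denominators, we take $p_l=p_l(a,z)\in\C[a,z]$. The next lemma shows that the varieties $\{p_1=\cdots=p_r=0\}$, which move with $a$, contain the projections of one fixed cone.

\begin{lem}\label{lift}
There is an irreducible algebraic cone $Y\subset\C^{2m}$ of dimension $m-r$ such that $x_0\in Y$ and $p_l(a,\pi_a(y))=0$ for all $y\in Y$, all complex skew-symmetric $a$ and all $l$.
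\end{lem}

\begin{proof}
Write $\partial_i=\partial/\partial z_i$. Put $\delta_{ij}=\partial/\partial a_{ij}=-\delta_{ji}$ for $i<j$, and $\delta_{ii}=0$. Put $E_i=\sum_jz_j\delta_{ij}$. Suppose that $\varphi\in K(z)$ is regular at $\zeta_x$ and that $\varphi(\zeta_x)$ does not depend on $a$. The chain rule gives
\begin{equation}\label{chain}
\bigl(\delta_{ij}\varphi+v_j(x)\partial_i\varphi-v_i(x)\partial_j\varphi\bigr)(\zeta_x)=0.
\end{equation}
If $\varphi$ is also homogeneous in $z$, multiply by $(\zeta_x)_j$ and sum over $j$. By \eqref{one} and Euler's identity,
\begin{equation}\label{euler}
(E_i\varphi+\partial_i\varphi)(\zeta_x)=(\deg\varphi)\,v_i(x)\,\varphi(\zeta_x).
\end{equation}

We use this to recover $v(x)$ from $\zeta_x$. Choose $i$ such that $g=\partial_ip_1$ is nonzero at $\zeta_{x_0}$, and put
\[g'=-E_ip_1,\qquad\Phi=\frac{g'}{g},\qquad\rho=g^2g',\qquad\nu_j=\frac12\left(\frac{E_j\Phi}{\Phi}+\partial_j\Phi\right).\]
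The function $\Phi$ is homogeneous of degree $2$, and $\nu_j$ is homogeneous of degree $1$. The form $\rho$ has degree at most $3D-1$, and $\rho\nu_j$ is a polynomial. By \eqref{euler} for $p_1$, we have $g'(\zeta_x)=g(\zeta_x)$ for all $x\in X$. So $\rho(\zeta_{x_0})\ne0$. If $\rho(\zeta_x)\ne0$, then $\Phi(\zeta_x)=1$, and \eqref{euler} for $\Phi$ gives $\nu_j(\zeta_x)=v_j(x)$.

Consider the rational vector fields
\[T_{ij}=\delta_{ij}+\nu_j\partial_i-\nu_i\partial_j.\]
By \eqref{chain}, the functions $T_{ij}p_l$ and $T_{ij}\nu_l$ vanish at every $\zeta_x$ with $\rho(\zeta_x)\ne0$. Moreover $\rho\,T_{ij}p_l$ and $\rho^3T_{ij}\nu_l$ are forms. Hence $\rho^2T_{ij}p_l$ and $\rho^4T_{ij}\nu_l$ are forms of degree at most $12D$ which vanish on all of $Z$. Lemma \ref{stable}(ii) yields
\begin{equation}\label{tang}
T_{ij}p_l,\ T_{ij}\nu_l\in(p_1,\ldots,p_r)\mathcal O_{\zeta_{x_0}}.
\end{equation}

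Choose a general complex value $a_0$ of $a$. Then $\rho$, an $r\times r$ Jacobian minor of the $p_l$ with respect to $z$, and the finitely many denominators needed to express \eqref{tang} are all nonzero at $(a_0,\pi_{a_0}(x_0))$. Near this point, the equations $p_1=\cdots=p_r=0$ define a complex manifold $\mathcal V$ in the space of pairs $(a,z)$. By \eqref{tang} the fields $T_{ij}$ are tangent to $\mathcal V$, and $\nu=(\nu_1,\ldots,\nu_m)$ is constant along their trajectories in $\mathcal V$. So for skew-symmetric $b$, the trajectory of $\sum_{i<j}b_{ij}T_{ij}$ through $(a_0,z)\in\mathcal V$ is
\[s\longmapsto\bigl(a_0+sb,\ z+sb\,\nu(a_0,z)\bigr)=\bigl(a_0+sb,\ \pi_{a_0+sb}(y(z))\bigr),\]
where $y(z)=(z-a_0\nu(a_0,z),\,\nu(a_0,z))$. Thus the polynomial $a\mapsto p_l(a,\pi_a(y(z)))$ vanishes near $a_0$ on every line through $a_0$, and so it is zero. In other words, $y(z)$ belongs to the algebraic cone
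\[B=\{y\in\C^{2m}\mid p_l(a,\pi_a(y))=0\text{ for all $a$ and all $l$}\}.\]

The point $z$ ranges over a manifold of dimension $m-r$. Also $\pi_{a_0}(y(z))=z$ and $y(\pi_{a_0}(x_0))=x_0$. Hence some irreducible component of $B$ through $x_0$ has dimension at least $m-r\ge1$. Cutting it by linear hyperplanes through $x_0$, and each time keeping a component through $x_0$, we obtain $Y$.
\end{proof}

\begin{lem}\label{positive}
Put $\omega=\sum_{l=1}^r(\deg p_l-1)$. If $\omega\le e$, then there is a complex harmonic form of degree $t$ on $\R^{2m}$ which is real and nonnegative on $X$, and positive at $x_0$.
\end{lem}

\begin{proof}
We first choose a projection. Let $c=(u,v)\ne0$. The set of $a$ with $\pi_a(c)=0$ is empty unless $v\ne0$ and $q(c)=0$. In that case it has codimension $m-1$, because the image of $a\mapsto av$ is the hyperplane $\sum z_jv_j=0$. So for general $a$, the kernel of $\pi_a$ misses any given constructible subset of $\{q=0\}\setminus\{0\}$ of dimension at most $m-2$.

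Now $Y$ is irreducible, of dimension $k:=m-r\le m-1$. The function $q$ is not identically zero on $Y$, as $q(x_0)=1$. For $x\in X$, neither is $y\mapsto q(y-x)$, as its value at $0$ is $1$. So the zero sets of these functions in $Y$ have dimension at most $m-2$. Hence we can fix a complex $a$ such that $\pi=\pi_a$ has the following properties:
\begin{enumerate}[(a)]
\item $Y\cap\ker\pi=\{0\}$,
\item if $y\in Y$, $x\in X$ and $\pi(y)=\pi(x)$, then $y=x$,
\item the forms $p_l=p_l(a,\cdot)$ have independent gradients at $\pi(x_0)$.
\end{enumerate}
These forms vanish on $\pi(X)$ and on $\pi(Y)$.

Take general linear coordinates $z=(z',z'')\in\C^r\times\C^k$, and write $\pi=(\pi',\pi'')$ accordingly. By (c), the form $J=\det(\partial p_l/\partial z'_j)$, of degree $\omega$, is nonzero at $\pi(x_0)$. By (a), $Y\cap\ker\pi''=\{0\}$. Since $Y$ is a cone of dimension $k$, the map $\pi'':Y\to\C^k$ is finite and surjective.

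Let $\Tr$ be the trace from $\C(Y)$ to $\C(z'')$. It maps $\C[Y]$ into $\C[z'']$, because the latter ring is integrally closed. Over a general point, $\Tr\varphi$ is the sum of $\varphi$ over the fibre. Let general points tend to an arbitrary $z''$, and use the properness of $\pi''|_Y$ to pass to a subsequence along which the fibres converge. This gives
\begin{equation}\label{trace}
(\Tr\varphi)(z'')=\sum_{y\in Y,\ \pi''(y)=z''}n_y\,\varphi(y)\qquad(\varphi\in\C[Y]),
\end{equation}
with integers $n_y\ge0$ independent of $\varphi$. We may assume $n_{x_0}\ge1$, by taking the general points to be images of points of $Y$ which tend to $x_0$.

Choose a matrix $G=(G_{lj})$, with $G_{lj}$ a form of degree $\deg p_l-1$, such that
\[p_l(z',z'')-p_l(\eta,z'')=\sum_{j=1}^rG_{lj}(z',\eta,z'')(z'_j-\eta_j).\]
Its determinant $\Theta$ is a form of degree $\omega$, and $\Theta(z',z',z'')=J(z)$. If $(z',z'')$ and $(\eta,z'')$ are distinct common zeros of the $p_l$, then $G$ annihilates $z'-\eta\neq0$, and so $\Theta(z',\eta,z'')=0$.

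Let $J^*$ be the form on $\C^{2m}$ which agrees with $\overline{J\circ\pi}$ on $\R^{2m}$. Put $f=J^*q^{e-\omega}$, a form of degree $t-\omega$, and define
\[h(z',z'')=\Tr\bigl(f(y)\,\Theta(z',\pi'(y),\pi''(y))\bigr),\]
where the trace is applied to the coefficient of each monomial in $z'$. This is a polynomial. It is homogeneous of degree $t$, as one sees over general $z''$ from the fact that $Y$ is a cone. By \eqref{harm}, $h\circ\pi$ is harmonic.

For $x\in X$, evaluate $h(\pi(x))$ by \eqref{trace}. The terms with $\pi(y)\ne\pi(x)$ vanish, and by (b) the only other possible term is $y=x$. Hence
\[h(\pi(x))=\begin{cases}n_x|J(\pi(x))|^2&\text{if }x\in Y,\\0&\text{if }x\notin Y.\end{cases}\]
So $h\circ\pi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose first that $n=2m+1$, and let $x\mapsto x'$ be the orthogonal projection to $\R^{2m}$. Not all $x'$ are zero, since $Q_{n,t}(\pm1)>0$ shows that $X$ is not contained in a line. Give the point $x'/|x'|$, for $x'\neq0$, the weight $w(x)|x'|^t$, and add the weights of points which coincide. The result is a weighted harmonic index $t$-design on $S^{2m-1}$ with at most $|X|$ points. So we may assume $n=2m$.

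The weighted sum over $X$ of every complex harmonic form of degree $t$ is zero. By Lemma \ref{positive}, therefore,
\[t/2<\omega\le rD\le m(12m^2)^{m-2}d.\]
No nonzero form of degree $d-1$ vanishes on $Z$, and so
\[|X|\ge|Z|\ge\binom{d+m-2}{m-1}\ge\frac{d^{m-1}}{(m-1)!}\ge\frac1{(m-1)!}\left(\frac{t}{2m(12m^2)^{m-2}}\right)^{m-1}.\qedhere\]
\end{proof}

\begin{remark}
Several devices above are adapted from other subjects. Differentiating an equation of least degree is familiar from the joints problem \cite{GK1}, and equations chosen at increasing scales of degree occur in Walsh \cite{Walsh}. Statement \eqref{bdd} is modelled on Demailly's estimate for the vanishing order of multiplier ideals \cite{Dem}, and its proof uses Frobenius roots as in \cite{BMS}. Lemma \ref{lift} is in the spirit of the Cayley--Salmon flecnode argument, as used in \cite{GK2}. The trace of the Bezoutian $\Theta$ is a classical way to show that a Jacobian lies in a conductor (compare \cite{LS}).
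\end{remark}

\section{Some exact results}\label{exact}
When $n$ or $t$ is small, shorter arguments give bounds which can be attained.

\begin{theo}\label{values}
\begin{enumerate}[(i)]
\item $A(4,t)\ge t+2$, and equality holds if $t\equiv2\pmod4$.
\item $A(3,t)\ge(1+\sqrt{8t+9})/2$. In particular $A(3,14)=6$.
\item $A(n,4)\ge(n-1)(n+2)/2$, and equality holds for $n=3,7,23$.
\end{enumerate}
The three lower bounds also hold for weighted designs.
\end{theo}

\begin{proof}
Let $X$ be a weighted design. Merging antipodal points and adding their weights, we may assume that no two points of $X$ are proportional.

(i) We use $\pi_a$ with $m=2$. For distinct points $x=(u,v)$ and $x'=(u',v')$ of $X$,
\[\det(\pi_a(x),\pi_a(x'))=\det(u,u')+a_{12}\sum_j(u'_jv_j-u_jv'_j)+a_{12}^2\det(v,v').\]
If the constant term vanishes, then $u'=\lambda u$ with $\lambda\notin\R$, and the coefficient of $a_{12}$ is $\lambda-\bar\lambda\ne0$. So for general $a$ the vectors $\pi_a(x)\in\C^2$ are pairwise independent, and they are nonzero by \eqref{one}. If $|X|\le t+1$, some product $h$ of $t$ linear forms vanishes at all of them but one, and not at that one. Since $h\circ\pi_a$ is harmonic, this is a contradiction.

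Now let $e$ be odd. In each of two orthogonal planes of $\R^4$, take an antipodal half of a regular $(t+2)$-gon on the unit circle. This gives $t+2$ points. Each half averages forms of degree $t$ exactly over its circle. So it is enough to test the $O(2)\times O(2)$-invariant harmonic form, which is $f_{0,1}$ in \eqref{basis} with $\alpha=\beta=1$. It equals $1$ on one circle and $c_{0,e}=-1$ on the other, so its sum is zero.

(ii) We use the Wronskian method of Newman--Slater \cite{NS}. The vector $c(s)=(1-s^2,\sqrt{-1}(1+s^2),2s)$ is isotropic for the bilinear extension of the inner product. So $x\mapsto\la x,c(s)\ra^t$ is harmonic, and the polynomials $g_x(s)=\la x,c(s)\ra$ satisfy $\sum w(x)g_x^t=0$. After a rotation of $X$, each $g_x$ has degree exactly $2$. They are pairwise coprime, because a nonzero vector orthogonal to two independent real vectors is a multiple of a real vector, and so is not isotropic.

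Take a minimal linearly dependent subfamily of the $g_x^t$, with $N\le|X|$ members. We claim that $2t\le(N+1)(N-2)$, which gives the bound. We may assume $N\le t+2$. The Wronskian of $N-1$ of the members is nonzero, and up to a constant factor it does not depend on the omitted member. So it is divisible by $g_x^{t-N+2}$ for each of the $N$ members. Passing to a basis with distinct degrees, we see that its degree is at most $(N-1)(2t-N+2)$. Hence
\[2N(t-N+2)\le(N-1)(2t-N+2),\]
which is the claim. For $t=14$ the bound is $6$, and an antipodal half of the icosahedron attains it \cite[Section 1]{BOT}.

(iii) The functional $L(f)=\sum w(x)f(x)$ on quartic forms vanishes on the kernel of $\triangle$. So $L=M\circ\triangle$ for a functional $M$ on quadratic forms. In suitable orthonormal coordinates, $M(x_ix_j)=0$ for $i\ne j$. With $b_i=M(x_i^2)$ we have
\[L(x_i^4)=12b_i,\qquad L(x_i^2x_j^2)=2(b_i+b_j)\quad(i\ne j).\]
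Thus $b_i\ge0$. If $b_i=0$, then $x_i$ vanishes on $X$, so $b_j=0$ for all $j$ and every coordinate vanishes on $X$, which is absurd. So all $b_i$ are positive. For nonzero $p\in\ha_2(\R^n)$ it follows that $L(p^2)=2M(|\nabla p|^2)>0$. Hence restriction to $X$ is injective on $\ha_2(\R^n)$, and $|X|\ge(n-1)(n+2)/2$.

There are spherical $4$-designs with $5$, $27$ and $275$ points on $S^1$, $S^5$ and $S^{21}$ respectively \cite{DGS}. The construction of \cite{BOT} turns them into harmonic index $4$-designs of the same sizes for $n=3,7,23$.
\end{proof}

The value $A(3,4)=5$ was first obtained in \cite{BOT} by a Gr\"obner basis computation. For large $n$, the bound in (iii) is about three times the Fisher type bound $b_{n,4}=(n+1)(n+2)/6$.

\section{On non-existence of tight harmonic index designs}\label{tight}
We finish by showing that the lower bound in \eqref{old} is attained only for $t=2$.

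\begin{theo}
For $n\ge3$ and even $t\ge4$, there is no tight harmonic index $t$-design on $S^{n-1}$.
\end{theo}

\begin{proof}
Write $Q=Q_{n,t}$, and let $\alpha$ be the largest zero of $Q'$. The relative maxima of $|Q|$ increase strictly on $[0,1]$ (\cite[Section 7.33]{Szego}), so $Q$ attains its minimum on $[-1,1]$ only at $\pm\alpha$. Since $Q'$ is a multiple of $Q_{n+2,t-1}$, interlacing shows that $\alpha$ is at least the largest zero of $Q_{n+2,3}$. That is,
\begin{equation}\label{alpha}
\alpha^2\ge\frac3{n+4}>\frac1n.
\end{equation}

Suppose that $X$ is tight, and put $N=|X|$. By the equality condition in the Fisher type inequality of \cite{BOT}, $Q$ attains its minimum at $\la x,y\ra$ for all distinct $x,y\in X$. So these inner products are $\pm\alpha$. Also $N\ge3$, because $|Q(\alpha)|<Q(1)$ gives $b_{n,t}>2$.

Fix $y\in X$ and a unit vector $\xi\perp y$. The design property gives
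\[\sum_{x\in X}Q(\la x,y\cos\theta+\xi\sin\theta\ra)=0\]
for all $\theta$. Differentiate twice at $\theta=0$. Since $Q'(\pm\alpha)=0$ and $Q''$ is even, we get
\[Q''(\alpha)\sum_{x\in X}\la x,\xi\ra^2=Q'(1)\ne0.\]
Put $\lambda=Q'(1)/Q''(\alpha)$. The quadratic form $\sum_{x\in X}\la x,\xi\ra^2-\lambda|\xi|^2$ vanishes on the $N\ge3$ distinct hyperplanes $y^\perp$, so it is identically zero. Taking its trace gives $\lambda=N/n$. Evaluating it at a point of $X$ gives $1+(N-1)\alpha^2=N/n$. Hence $\alpha^2<1/n$, which contradicts \eqref{alpha}.
\end{proof}

\end{document}
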